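\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\PL}{\mathrm{PL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Anytime-valid survival analysis in calendar time:\\ finite-sample bands and tests under staggered entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

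\begin{document}
\maketitle

\begin{abstract}
We study right-censored data which are monitored in calendar time, while subjects enter at different dates and their records are still open. Entry, treatment allocation and censoring may depend on everything observed so far. In this setting, the test based on the partial likelihood ratio can have a type I error arbitrarily close to one. We show that finite-sample inference is nevertheless possible, at no first-order cost. Our first main result is a confidence band for the survival function, valid at all dates and all times since entry, for every continuous lifetime distribution and every design. Its width obeys a deterministic bound in terms of the observed Nelson--Aalen variance, and attains the best possible constant at the iterated logarithm rate. Our second main result is an explicit e-process for the Cox model, valid for every design. For identically distributed subjects and local alternatives, its expected logarithm is within $o(1)$ of that of the best e-process, at all stopping times. We also give finite-sample bands for conditional hazard and survival functions, which shrink at the usual uniform rates.
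\end{abstract}

\section{Introduction}\label{sec:intro}

In a clinical trial or a registry, subjects arrive one after the other, and each is followed on an individual clock. We call the time since entry the \emph{age} of the subject, and the calendar time the \emph{date}. The hazard is a function of age, whereas the decisions to stop, to extend the recruitment or to change the allocation are taken at dates. At any given date many records are open, and they will have changed by the next look. A confidence sequence \citep{R1970,HRMS2021} would allow all these decisions, provided that it holds at all dates simultaneously.

The obstacle has been known since \citet{SS1983} and \citet{S1984}. The Nelson--Aalen estimator and the partial likelihood weight an event by the risk set at its age. This risk set keeps growing after the event, as later entrants reach the same age, so that these statistics are not built from martingales in calendar time. Group-sequential theory relies on Brownian approximations instead, and the problem has remained open in the anytime-valid theory. \citet{MP2026} construct asymptotic bands for conditional hazard and survival functions from closed records, and ask for bands under calendar-time monitoring. The anytime-valid logrank test of \citet{SPLG2024} is exact when all the subjects share one clock, and its authors leave staggered entry on individual clocks to further research (their Section~8.1). Proposition~\ref{prop:failure} below shows that their statistic cannot simply be recomputed at each date. We address two questions: \emph{whether finite-sample guarantees exist in calendar time}, and \emph{how much efficiency they cost}.

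Our first contribution answers both questions for the survival function. If each event is placed at its age and at its rank of entry within the risk set, the data at all dates become restrictions of a single Poisson process. The design only decides which part of this process is visible. From this representation we obtain a band $[L_u(t),U_u(t)]$ which, with probability at least $1-\alpha$, contains the cumulative hazard at all ages $t$ and all dates $u$. There is no burn-in, no smoothness condition and no model for entry or censoring. The width satisfies
\[
U_u(t)-L_u(t)\leq2\sqrt{2\hat v\ell}+C\sqrt{\hat vH}+C\,\frac{\ell+H}{R},
\]
where $\hat v$ is the Nelson--Aalen variance computed from all the records, open or closed, and $R$ is the number at risk. With $n$ subjects enrolled, $H=1+\log(n/R)$, and $\ell$ is essentially $\log(1/\alpha)+\log\log n$. We prove that no valid procedure improves the leading term, constant included.

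The second contribution is an exact version of the anytime-valid logrank test under staggered entry, for the Cox model with any bounded covariates. We replace the risk set in the partial likelihood ratio by a running average over the \emph{earlier entrants}, started at its smallest possible value. The factor of an event is then computed once and never revised, and the product is an e-process for every design and every baseline hazard. For identically distributed subjects, with any rule for the entry dates, it is asymptotically the likelihood ratio against the least favorable null hypothesis. Under local alternatives, nothing is lost in the limit, even at a fixed level $\alpha$.

The third contribution concerns continuous covariates. We give bands for the conditional hazard and survival functions which are uniform in the date, the age, the covariate value and the bandwidths. This answers the question of \citet{MP2026} under right censoring.

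The asymptotic theory of staggered entry is developed in \citet{GL1991} and \citet{BGY1997}, and for response-dependent allocation in \citet{LXY2011}. \citet{XLS2026} obtain a time-uniform ellipsoid for the Cox parameter in a bandit problem, with a radius given up to an unspecified constant. Asymptotic confidence sequences are given by \citet{LK2026} for the cumulative reward of the enrolled subjects in calendar time, and by \citet{WFSSJF2026} for treatment effects on survival in adaptive experiments. Finite-sample time-uniform bands are available for uncensored data \citep{HR2022}, and for censored data with a known censoring law \citep{HZR2026}. For a fixed sample, see \citet{BLM1999}. Test martingales for censored data are also the subject of a very recent preprint \citep{TM2026}, whose results we have not been able to compare with ours. We are not aware of an earlier finite-sample band for the survival function, or of an efficient exact test for the Cox model, which holds in calendar time under adaptive staggered entry.

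Section~\ref{sec:model} presents the model and the Poisson representation. Section~\ref{sec:inference} contains the bands, Section~\ref{sec:cox} treats the Cox model, and Section~\ref{sec:discussion} discusses the limitations. All proofs are in the appendices.

\section{When the records are open}\label{sec:model}

\subsection{Observables and the model}

Let $(\mathcal F_u)_{u\geq0}$ be a filtration indexed by the date and satisfying the usual conditions. The entry dates $E_1\leq E_2\leq\cdots$ are stopping times, possibly infinite. The number $n_u$ of subjects with $E_i\leq u$ is finite, and $n_u=0$ for $u<0$. The covariate $X_i$, which may include a treatment, is $\mathcal F_{E_i}$-measurable. Subject $i$ leaves the study at the age $Y_i\in(0,\infty]$, and $E_i+Y_i$ is a stopping time. At that date, we learn whether the exit is an event ($I_i=1$) or a censoring ($I_i=0$). Let
\[
N_i(u)=\1\{I_i=1,\ E_i+Y_i\leq u\},\quad R_{i,u}(s)=\1\{E_i+s\leq u,\ Y_i\geq s\},\quad R_u(s)=\sum_iR_{i,u}(s).
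\]
Thus $R_u(s)$ is the size of the risk set at age $s$, as known at date $u$. It is nonincreasing in $s$ and nondecreasing in $u$.

\begin{assum}\label{ass:model}
The processes $N_i$ have no common jump, and the compensator of $N_i$ is $u\mapsto\int R_{i,u}(s)\,\Lambda(\dd s\mid X_i)$. The cumulative hazard $\Lambda(\cdot\mid x)$ is continuous and finite on $[0,\infty)$.
\end{assum}

This assumption is made throughout. It holds if the lifetimes are drawn independently with the cumulative hazards $\Lambda(\cdot\mid X_i)$, and if no decision on entry, allocation or withdrawal anticipates the future. We call any such mechanism a \emph{design}. Below, $C$ and $c$ denote positive constants which may change from line to line.

We use Ville's inequality: a nonnegative local martingale $Z$ with $Z_0=1$ satisfies $\PP(\sup Z\geq x)\leq1/x$. It is applied to the classical exponential martingale of a counting process \citep[Chapter~II]{ABGK1993}, in the following form.

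\begin{lemma}\label{lem:exp}
For each $i$, let $f_i(s)\geq-1$ be a measurable function of $s$ and of $(X_j,\1\{Y_j\geq s\})_{j\leq i}$. If the $f_i$ are uniformly bounded, then
\[
Z_u=\prod_{i:\,N_i(u)=1}\{1+f_i(Y_i)\}\ \exp\Big\{-\sum_i\int R_{i,u}(s)f_i(s)\,\Lambda(\dd s\mid X_i)\Big\}
\]
is a nonnegative local martingale in $u$, with $Z_0=1$.
\end{lemma}

The weight of a subject at age $s$ may thus depend on the earlier entrants at that age. The classical statistics also use the later ones.

\subsection{The partial likelihood ratio in calendar time}

Consider two arms, $X_i\in\{0,1\}$, with risk sets of sizes $R^0_u$ and $R^1_u$. For testing the hazard ratio $1$ against $\theta>1$, the partial likelihood ratio at date $u$ is
\[
\PL_u=\prod_{i:\,N_i(u)=1}\theta^{X_i}\,\frac{R^0_u(Y_i)+R^1_u(Y_i)}{R^0_u(Y_i)+\theta R^1_u(Y_i)} .
\]
With a common clock, rejecting when $\PL_u\geq1/\alpha$ gives a test of level $\alpha$ \citep{SPLG2024}.

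\begin{proposition}\label{prop:failure}
Let the lifetimes be standard exponential in both arms. For every $\theta>1$ and $\alpha,\varepsilon\in(0,1)$, there is a design with a bounded number of subjects and no withdrawal such that $\PP(\PL_1>1/\alpha)>1-\varepsilon$.
\end{proposition}

The design in the proof is extreme, with adaptively enrolled cohorts of very different sizes. It shows that no threshold for $\PL_u$ is valid for all designs, even with a single analysis.

\subsection{The stacked data}\label{subsec:stack}

Let $\Lambda(\cdot\mid x)=\Lambda$ for all $x$, and let $\NN=\{1,2,\ldots\}$. The \emph{row} of subject $i$ at age $s\leq Y_i$ is
\[
K_i(s)=\sum_{j\leq i}\1\{Y_j\geq s\}.
\]
When a subject leaves, those who entered later move down by one row. The \emph{stacked data} $\Pi_u$ at date $u$ consist of the points $(Y_i,K_i(Y_i))\in(0,\infty)\times\NN$ with $N_i(u)=1$. They can be computed at date $u$, and they lie in the region
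\[
D_u=\{(s,k):\ k\leq R_u(s)\}.
\]

\begin{theorem}[Poisson representation]\label{theo:stack}
For every design, there is, on a possibly enriched probability space, a Poisson process $\Pi$ on $(0,\infty)\times\NN$ whose rows are independent with mean measure $\Lambda$, and such that $\Pi_u$ is the restriction of $\Pi$ to $D_u$ for all $u$.
\end{theorem}

This is a relative of the time-change theorem for point processes \citep{BN1988} and of the reward-stack model for bandits \citep[Section~4.6]{LS2020}. The region $D_u$ depends on $\Pi$ in a complicated way, but the law of $\Pi$ does not depend on the design. A probability statement about $\Pi$ can therefore be used at any date at which the points it involves have become visible.

\section{Anytime-valid inference}\label{sec:inference}

\subsection{Staircases}

We remain in the setting of Section~\ref{subsec:stack}. The idea is to trim the risk set to a staircase lying under $R_u$, taken from a countable family fixed in advance. The steps end after prescribed numbers of events, so that the construction does not depend on the scale of the ages.

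\begin{definition}\label{def:plan}
A \emph{plan} is a vector of integers $\pi=(p,g,k_1,\ldots,k_J)$, with $p,J\geq1$ and $k_1\geq\cdots\geq k_J\geq0$, such that $\nu<r_J$, where
\[
\nu=e^{(k_1+g)/(2p)},\qquad r_j=\lceil e^{k_j/p}\rceil,\qquad m_j=\lceil p\,r_j^2/\nu^2\rceil .
\]
The plan is run on a set of points as follows. Let $s_0=0$, and let $s_j$ be the age of the $m_j$-th point in $(s_{j-1},\infty)\times\{1,\ldots,r_j\}$, with $s_j=\infty$ if there is none. The \emph{staircase} is $r_\pi(s)=r_j$ for $s\in(s_{j-1},s_j]$. A point $(s,k)$ with $s\leq s_J$ and $k\leq r_\pi(s)$ is \emph{retained}. The plan is \emph{available at $(u,t)$} if, when it is run on $\Pi_u$, we have $s_J\geq t$ and $r_\pi\leq R_u$ on $(0,t]$.
\end{definition}

The level $\alpha\in(0,1)$ is shared among the plans, in the spirit of the stitching method \citep{HRMS2021}. With $\varphi(x)=\log(x+4)+2\log\log(x+4)$, the cost of a plan is
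\begin{equation}\label{eq:cost}
z_\pi=\log(4/\alpha)+\varphi(p)+\varphi(|g|)+\varphi(k_1)+J+k_1-k_J .
\end{equation}
Writing $\sum_{s\leq t}$ for the sum over the ages of the retained points up to $t$, let
\[
L_\pi(t)=\frac1\nu\Big[\sum_{s\leq t}\log\Big\{1+\frac{\nu}{r_\pi(s)}\Big\}-z_\pi\Big],\qquad
U_\pi(t)=\frac1\nu\Big[-\sum_{s\leq t}\log\Big\{1-\frac{\nu}{r_\pi(s)}\Big\}+z_\pi\Big].
\]
These limits surround $\sum_{s\leq t}1/r_\pi(s)$, the Nelson--Aalen estimator of the trimmed data. The band at date $u$ is
\begin{equation}\label{eq:band}
L_u(t)=\max\{0,\sup_\pi L_\pi(t)\},\qquad U_u(t)=\inf_\pi U_\pi(t),
\end{equation}
where $\pi$ ranges over the plans available at $(u,t)$, run on $\Pi_u$. If there is none, the band is $[0,\infty]$.

\subsection{The cumulative hazard and the survival function}

When $R_u(t)\geq1$, define the observable quantities
\begin{gather*}
\hat v=\sum_{i:\,N_i(u)=1,\ Y_i\leq t}\frac1{R_u(Y_i)^2},\qquad H=1+\log\frac{n_u}{R_u(t)},\\
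\ell=\log(4/\alpha)+\varphi(\log n_u)+\varphi\big(\big|\log[n_u\{\hat v+R_u(t)^{-2}\}]\big|\big).
\end{gather*}
The first one is the usual variance estimator of the Nelson--Aalen estimator at date $u$.

\begin{theorem}[Band in calendar time]\label{theo:band}
For every continuous $\Lambda$ and every design, the following hold.
\begin{enumerate}
\item[(i)] With probability at least $1-\alpha$, we have $L_u(t)\leq\Lambda(t)\leq U_u(t)$ for all $u\geq0$ and all $t>0$. On this event, the survival function $e^{-\Lambda(t)}$ lies in $[e^{-U_u(t)},e^{-L_u(t)}]$.
\item[(ii)] There is an absolute constant $C$ such that, almost surely, for all $(u,t)$ with $R_u(t)\geq1$,
\begin{equation}\label{eq:width}
U_u(t)-L_u(t)\leq2\sqrt{2\hat v\ell}+C\sqrt{\hat vH}+C\,\frac{\ell+H}{R_u(t)} .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:band}
\begin{enumerate}
\item (Stopping.) Part (i) holds at any random date, whether or not it is a stopping time.
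\item (Computation.) The optimization in \eqref{eq:band} can be restricted to any data-dependent set of available plans. The proof of (ii) constructs greedily a single plan which satisfies \eqref{eq:width}. The only property of the data it uses is that the ages of the events are distinct.
\item (Other costs.) Part (i) only requires $\sum_\pi e^{-z_\pi}\leq\alpha/2$. Plans which fit the anticipated recruitment can thus be given a smaller cost.
\end{enumerate}
\end{remark}

The leading term of \eqref{eq:width} cannot be improved, even for designs which are not adaptive. Fix $t$, and call a design \emph{regular} if two conditions hold. First, the entry dates are deterministic, finite and distinct, with $n_{u-s}/n_u\to e^{-\varrho s}$ as $u\to\infty$, for all $s\geq0$ and some $\varrho\geq0$. Second, the subjects are independent, with identically distributed censoring ages which are independent of the lifetimes and exceed $t$ with positive probability. A constant recruitment rate gives $\varrho=0$. When $\varrho>0$, the open records carry a positive fraction of the information at all late dates. Let
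\[
\rho(s)=e^{-\varrho s}\,\PP(Y_1\geq s),\qquad \sigma^2=\int_0^t\frac{\Lambda(\dd s)}{\rho(s)},\qquad W_u=2\sqrt{\frac{2\sigma^2\log\log n_u}{n_u}} .
\]

\begin{theorem}[Optimality]\label{theo:opt}
Consider a regular design, and let $\Lambda(t)>0$.
\begin{enumerate}
\item[(i)] Almost surely, $\limsup_{u\to\infty}\{U_u(t)-L_u(t)\}/W_u\leq1$.
\item[(ii)] Let $[L'_u,U'_u]$ be intervals computed from the data at date $u$. Assume that, for this design and every continuous cumulative hazard, they contain its value at $t$ for all $u$ with probability at least $1-\alpha$. Then, for each $\varepsilon\in(0,1)$, there is a cumulative hazard $\Lambda'$ with $|\dd\Lambda'/\dd\Lambda-1|\leq\varepsilon$ under which
\[
\PP\Big(\limsup_{u\to\infty}\frac{U'_u-L'_u}{W_u}\geq1-\varepsilon\Big)\geq1-\alpha,
\]
where $W_u$ is computed under $\Lambda'$.
\end{enumerate}
\end{theorem}

Part (ii) is in the tradition of \citet{F1964}. The competitor may know the design and only has to cover one age. To first order, there is thus no price for uniformity in the age, or for validity under all designs. For comparison, the asymptotic band of \citet[Appendix~F]{MP2026}, for closed records and no continuous covariate, has a width of order $\sqrt{\log n/n}$.

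\subsection{The conditional hazard function}\label{subsec:cond}

Let $X_i\in[0,1)^d$, and let $\Lambda(\dd s\mid x)=\lambda(s\mid x)\dd s$ for the ages $s\in(0,1]$. A finite-sample band requires a bound on the bias. The next assumption holds on any H\"older ball of order $\gamma$, for a suitable $A$.

\begin{assum}\label{ass:smooth}
There are known constants $A,\gamma>0$ such that $0\leq\lambda\leq A$ and the following holds. On every dyadic cube of side $h$, each $\lambda(s\mid\cdot)$ is within $Ah^\gamma$ of a polynomial of degree less than $\gamma$. On every dyadic interval of length $b$, each $\lambda(\cdot\mid x)$ is within $Ab^\gamma$ of such a polynomial.
\end{assum}

Fix a date $u$, a dyadic cube $Q$ of side $h=2^{-j}$ and $x\in Q$. Let $\psi(\cdot)\in[0,1]^q$ be the vector of the monomials of degree less than $\gamma$, in the coordinates which map $Q$ onto $[0,1)^d$, with $\psi=0$ outside $Q$. Let $n_Q=2^k$, $k\geq0$, be the smallest power of two which is at least the number of subjects enrolled by date $u$ with $X_i\in Q$. Let $B\subset(0,1]$ be a dyadic interval of length $b=2^{-l}$, open on the left. Let $t'\in B$, and let $f$ be a function of bounded variation on $B'=B\cap(0,t']$. Put
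\[
G(s)=\sum_iR_{i,u}(s)\psi(X_i)\psi(X_i)^\top,\qquad \hat T(f)=\sum_{i:\,N_i(u)=1,\ Y_i\in B'}f(Y_i)\,\psi(x)^\top G(Y_i)^{-1}\psi(X_i).
\]
This is a local version of the least squares estimator of \citet{A1980}. Let $\mu$ be the smallest eigenvalue of $G(t')$, and let $z=\log(16q/\alpha)+\{(d+1)j+2l+2k\}\log2$.

\begin{theorem}[Continuous covariates]\label{theo:cond}
Under Assumption~\ref{ass:smooth}, for every design, with probability at least $1-\alpha$, simultaneously for all $u,Q,x,B,t',f$ such that $\mu>0$,
\begin{multline}\label{eq:cond}
\Big|\hat T(f)-\int_{B'}f(s)\lambda(s\mid x)\dd s\Big|\leq q(q+1)\{\|f\|_\infty+\TV(f)\}\frac{\sqrt{2An_Qbz}+z+A}{\mu}\\
+Ah^\gamma\big(1+\sqrt{qn_Q/\mu}\big)\|f\|_1 .
\end{multline}
\end{theorem}

Taking $B=(0,1]$, $t'=t$ and $f=1$ gives a band for $\Lambda(t\mid x)$, and hence for the conditional survival function. For the hazard at $t$, let $B$ contain $t$, let $t'$ be its right end, and let $f$ be the polynomial of degree less than $\gamma$ such that $\int_BfP=P(t)$ for all such polynomials $P$. The band for $\lambda(t\mid x)$ is centered at $\hat T(f)$, and its half-width is the right-hand side of \eqref{eq:cond} plus $Ab^\gamma(1+\|f\|_1)$. At each $(u,t,x)$, the bandwidths giving the narrowest band can be used.

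\begin{corollary}[Rates]\label{cor:rates}
Let $0<t_1<t_2\leq1$, and let the pairs $(X_i,Y_i)$ be independent and identically distributed. Assume that $X_i$ has a density bounded away from zero and infinity, that $\PP(Y_i\geq t_2\mid X_i)$ is bounded away from zero, and that almost surely $n=n_u\to\infty$ and $\liminf n_{u-t_2}/n_u>0$. Then, almost surely and uniformly in $t\leq t_1$ and $x$, the narrowest bands have widths
\[
O\big\{(\log n/n)^{\gamma/(2\gamma+d+1)}\big\}\ \text{ for }\lambda(t\mid x),\qquad O\big\{(\log n/n)^{\gamma/(2\gamma+d)}\big\}\ \text{ for }\Lambda(t\mid x).
\]
\end{corollary}

These are the uniform rates of \citet{St1982} for functions of $d+1$ and $d$ variables. For $\gamma=2$, the powers of $n$ are those of \citet{MP2026}, with smaller powers of the logarithm.

\section{The Cox model}\label{sec:cox}

Let $\Lambda(\dd s\mid x)=e^{\beta^\top x}\Lambda(\dd s)$, with an unknown continuous baseline $\Lambda$ and covariates in a known bounded set $\mathcal X$. We test $\beta=\beta_0$ against $\beta=\beta_1$. An \emph{e-process} is a nonnegative process computed from the data, whose expectation at any finite stopping time is at most one under every distribution of the null hypothesis. Put $a_i=e^{\beta_0^\top X_i}$ and $b_i=e^{\beta_1^\top X_i}$. Let $w_-$ and $w_+$ be the infimum and the supremum of $e^{(\beta_0-\beta_1)^\top x}$ over $\mathcal X$, let $\omega=w_+/w_--1$, and let $\bar b=\sup_{\mathcal X}e^{\beta_1^\top x}$.

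In the partial likelihood ratio, the factor of an event is $b_i/a_i$ multiplied by $\sum_ja_j/\sum_jb_j$, with sums over the current risk set. We replace this last ratio by a recursion along the order of entry. For a step size $\kappa\in(0,1/\bar b]$, let
\begin{equation}\label{eq:recursion}
w_1(s)=w_-,\qquad w_{i+1}(s)=w_i(s)+\kappa\,\1\{Y_i\geq s\}\{a_i-b_iw_i(s)\},
\end{equation}
and
\begin{equation}\label{eq:eprocess}
\cE_u=\prod_{i:\,N_i(u)=1}\frac{b_i}{a_i}\,w_i(Y_i).
\end{equation}
The factor of subject $i$ is known at the date of its event, and is never revised. For the logrank test, $a_i=1$ and $b_i=\theta^{X_i}$.

The reason for this choice is that \eqref{eq:recursion} telescopes. When $Y_i\geq s$, the value $w_{i+1}(s)$ is a convex combination of $w_i(s)$ and $a_i/b_i$, so that all the $w_i(s)$ lie in $[w_-,w_+]$. Since $R_{i,u}(s)=\1\{i\leq n_{u-s},\,Y_i\geq s\}$, we obtain
\begin{equation}\label{eq:balance}
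\sum_iR_{i,u}(s)\{a_i-b_iw_i(s)\}=\frac{w_{n_{u-s}+1}(s)-w_-}{\kappa}\in\Big[0,\frac{w_+-w_-}{\kappa}\Big]\qquad\text{for all }u\text{ and }s .
\end{equation}
The lower bound lets us drop the unknown baseline from the martingale of Lemma~\ref{lem:exp}, and the upper bound shows that little is lost by doing so. The recursion is of the type of \citet{RM1951}, and a similar telescoping is used by \citet{GC2021} in conformal prediction.

To study the efficiency, we consider a \emph{homogeneous trial}. In such a trial, the triples formed by the covariate, the lifetime and the censoring age are independent and identically distributed. Lifetime and censoring are conditionally independent given the covariate, and the follow-up ends at the latest at an age $\tau<\infty$. The entry dates are generated from the past data and independent randomization, by an arbitrary rule. Let $\PP_1$ be the distribution of the trial under $(\beta_1,\Lambda)$, and let
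\[
w^*(s)=\frac{\EE_1[a_1\1\{Y_1\geq s\}]}{\EE_1[b_1\1\{Y_1\geq s\}]},
\]
with $w^*(s)=w_-$ if the denominator vanishes. This is the population value of the ratio in the partial likelihood. Let $\PP_*$ be the distribution of the same trial under $\beta_0$ and the baseline $\Lambda(\dd s)/w^*(s)$. The factors due to entry, covariates and censoring cancel in the likelihood ratio $\cL_u$ of $\PP_1$ to $\PP_*$ at date $u$ \citep[Sections~II.7 and III.2]{ABGK1993}, so that
\begin{equation}\label{eq:oracle}
\log\cL_u=\sum_{i:\,N_i(u)=1}\log\frac{b_iw^*(Y_i)}{a_i}-\sum_i\int R_{i,u}(s)\Big\{b_i-\frac{a_i}{w^*(s)}\Big\}\Lambda(\dd s).
\end{equation}
This oracle uses the unknown baseline, and only has to be valid for one null distribution.

\begin{theorem}[Cox model in calendar time]\label{theo:cox}
\mbox{}
\begin{enumerate}
\item[(i)] (Validity) For every design and every continuous baseline, if $\beta=\beta_0$, then $\EE[\cE_\varsigma]\leq1$ for every finite stopping time $\varsigma$, and $\PP(\sup_u\cE_u\geq1/\alpha)\leq\alpha$.
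\item[(ii)] (Efficiency) In a homogeneous trial with at most $n$ subjects,
\[
\EE_1\Big[\sup_u|\log\cE_u-\log\cL_u|\Big]\leq\Delta:=\frac{\omega\Lambda(\tau)}{\kappa}+\frac{\Gamma}{2}+2\sqrt\Gamma,\qquad \Gamma=\frac{\omega^2}2\Big\{\frac{\Lambda(\tau)}\kappa+\kappa\bar bn\Big\}.
\]
\item[(iii)] (Optimality) In the same trial, every e-process $\cE'$ for the hypothesis $\beta=\beta_0$ and every finite stopping time $\varsigma$ of the data satisfy $\EE_1[\log\cE'_\varsigma]\leq\EE_1[\log\cE_\varsigma]+\Delta$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:cox}
\begin{enumerate}
\item (Local alternatives.) Let $\omega>0$ and $\kappa=\min(1,\sqrt\omega)/\bar b$, a choice which does not involve $n$. If $\beta_1-\beta_0=O(n^{-1/2})$, then $\omega=O(n^{-1/2})$ and $\Delta=O(n^{-1/8})$. For each $\varepsilon>0$, with $\PP_1$-probability tending to one, our test then rejects no later than the oracle test which waits for $\cL_u\geq(1+\varepsilon)/\alpha$.
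\item (Fixed alternatives.) With $\kappa$ of order $n^{-1/2}$, we have $\Delta=O(\sqrt n)$, so that the optimal growth rate per subject is attained. Averaging $\cE_u$ over $\kappa=2^{-j}/\bar b$, $j\geq1$, with the weights $1/\{j(j+1)\}$, removes the dependence on $n$. The additional loss is $O(\log\log n)$.
\item (Confidence sequences.) A mixture of the e-processes \eqref{eq:eprocess} over $\beta_1$ is an e-process, by Tonelli's theorem. The values $\beta_0$ for which it has stayed below $1/\alpha$ form a finite-sample confidence sequence for $\beta$, valid for every design.
\end{enumerate}
\end{remark}

Part (iii) is growth optimality in the sense of \citet{GHK2024}, up to $\Delta$, for all stopping times at once.

\section{Discussion}\label{sec:discussion}

Both main constructions rest on the fact that the subjects pass each age in the order of their entry. For the survival function, this order turns the data into a part of one Poisson process. For the Cox model, it provides a recursion whose compensator has a known sign. We close with what the results do not cover.

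\paragraph{Constants.} The guarantees hold at all sample sizes, but the optimality statements are asymptotic, and we report no numerical experiments. The costs \eqref{eq:cost} were chosen for a short proof. In samples of moderate size, the band will be substantially wider than an asymptotic band at a fixed date. Likewise, $\Delta$ need not be negligible in a small trial.

\paragraph{Strongly adaptive designs.} The term $\sqrt{\hat vH}$ in \eqref{eq:width} is of lower order when a fixed fraction of the subjects remains at risk. We do not know whether it is necessary when $R_u(t)/n_u\to0$. The e-process \eqref{eq:eprocess} is valid under response-adaptive allocation, but its efficiency is proved for homogeneous trials only.

\paragraph{Other mechanisms.} We assumed right censoring and a continuous cumulative hazard which does not depend on the entry date. Ties, left truncation and modified current status data are not covered. Unlike the recursive estimators of \citet{MP2026}, our procedures store the records, and the bands of Section~\ref{subsec:cond} require a known smoothness bound.

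\appendix
\section*{Appendix}

Appendices~\ref{app:model}, \ref{app:inference} and \ref{app:cox} contain the proofs for Sections~\ref{sec:model}, \ref{sec:inference} and \ref{sec:cox}, respectively. We write $M_i(u)=N_i(u)-\int R_{i,u}(s)\Lambda(\dd s\mid X_i)$ for the martingale of subject $i$.

\section{Proofs for Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
For $j\leq i$, the process $u\mapsto\1\{E_i<u\leq E_i+Y_j\}$ is left-continuous. It is adapted, because subject $j$ reaches each age no later than subject $i$. Hence $u\mapsto f_i(u-E_i)\1\{u>E_i\}$ is predictable, and $\sum_i\int f_i(u-E_i)\,\dd M_i(u)$ is a local martingale. The compensators are continuous and the $N_i$ have no common jump, so that its Dol\'eans-Dade exponential is $Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:failure}]
Call a design \emph{admissible} if it has no withdrawal and enrolls a bounded number of subjects, all before a deterministic date smaller than $1$. Choose $a>0$ with $(\theta-1)a<\log\theta$. Let $P$ be a Poisson variable with mean $a$, and let
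\[
\zeta=\1\{P\geq1\}\{P\log\theta-(\theta-1)a\}.
\]
Then $\zeta\geq0$ and $\PP(\zeta>0)>0$. We show that if $V$ is the value of $\log\PL_1$ for an admissible design, then the law of $V+\zeta$, with independent terms, is a weak limit of laws of $\log\PL_1$ for admissible designs.

Keep the given design. For a small $\delta>0$, add $\lceil a/\delta\rceil$ subjects to arm $1$ at the date $1-2\delta$. If one of them has an event by the date $1-\delta$, add $m$ subjects to arm $0$ at that date. We let $m\to\infty$ and then $\delta\to0$, and examine the factors of $\PL_1$.

With probability tending to one, no subject of the given design has an event before the age $2\delta$. The new subjects are not at risk after this age, so that the old factors are unchanged.

The number of events in the first new cohort is bounded in probability. The number $P_\delta$ of those with ages at most $\delta$ is independent of $V$ and converges in law to $P$. At the other events of this cohort, $R^0_1$ is bounded and $R^1_1\to\infty$, so that their factors tend to $1$.

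If $P_\delta\geq1$, the second cohort is present, and $R^0_1(s)/m\to e^{-s}$ uniformly on $[0,\delta]$. Each of the $P_\delta$ events then has a factor tending to $\theta$. An event of the second cohort at age $s$ has the log-factor $-(\theta-1)\{1+o(1)\}R^1_1(s)e^s/m$. By the law of large numbers, these log-factors add up in the limit to $-(\theta-1)\int_0^\delta R^1_1(s)\dd s$. This integral tends to $a$ in probability as $\delta\to0$, which proves the claim.

Start from the empty design. By induction and a diagonal argument, the law of a sum of $k$ independent copies of $\zeta$ is a weak limit of attainable laws, for each $k$. For large $k$, this sum exceeds $\log(1/\alpha)$ with probability larger than $1-\varepsilon$. The portmanteau theorem concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:stack}]
The subjects counted in $R_u(s)$ are those with $i\leq n_{u-s}$ and $Y_i\geq s$, and their rows at age $s$ are exactly $1,\ldots,R_u(s)$. Hence the point $(Y_i,K_i(Y_i))$ of an event lies in $D_u$ if and only if $E_i+Y_i\leq u$. Let $D=\bigcup_uD_u$ and $\Pi_\infty=\bigcup_u\Pi_u$. Let $\Pi'$ be a Poisson process independent of the data, with mean measure $\bar\Lambda$, the product of $\Lambda$ and the counting measure. Define $\Pi$ as the union of $\Pi_\infty$ and of the points of $\Pi'$ outside $D$. Its restriction to $D_u$ is $\Pi_u$.

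Let $g\geq0$ be measurable and vanish outside $(0,t]\times\{1,\ldots,k\}$. Lemma~\ref{lem:exp}, with $f_i(s)=e^{-g(s,K_i(s))}-1$, shows that
\[
Z_u=\exp\Big\{-\sum_{\Pi_u}g+\int_{D_u}(1-e^{-g})\,\dd\bar\Lambda\Big\}
\]
is a local martingale. It is bounded by $e^{k\Lambda(t)}$, so that its limit satisfies $\EE Z_\infty=1$. Integrating over $\Pi'$ first,
\[
\EE\exp\Big(-\sum_\Pi g\Big)=\EE\exp\Big\{-\sum_{\Pi_\infty}g-\int_{D^c}(1-e^{-g})\,\dd\bar\Lambda\Big\}=\exp\Big\{-\int(1-e^{-g})\,\dd\bar\Lambda\Big\}\,\EE Z_\infty .
\]
Thus $\Pi$ has the Laplace functional of a Poisson process with mean measure $\bar\Lambda$.
\end{proof}

\section{Proofs for Section~\ref{sec:inference}}\label{app:inference}

\subsection{Validity and width of the band}

\begin{proof}[Proof of Theorem~\ref{theo:band}(i)]
We have $\sum_{k\geq0}e^{-\varphi(k)}\leq\int_3^\infty(x\log^2x)^{-1}\dd x<1$. For a given $k_1$, summing over the differences $k_j-k_{j+1}\geq0$ gives
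\[
\sum_{J\geq1}\ \sum_{k_2,\ldots,k_J}e^{-J-(k_1-k_J)}\leq\sum_{J\geq1}e^{-J}(1-e^{-1})^{-(J-1)}=\frac{e-1}{e(e-2)}<1 .
\]
Since $g$ can have either sign, $\sum_\pi e^{-z_\pi}\leq\alpha/2$.

Run each plan on the process $\Pi$ of Theorem~\ref{theo:stack}, and consider the filtration generated by $\Pi$ \emph{in the direction of age}. The rows are counting processes with compensator $\Lambda$ and no common jump. The $s_j$ are stopping times, so that $r_\pi(s)\1\{s\leq s_J\}$ is predictable. Give the weight $\pm\nu/r_\pi(s)>-1$ to each of the rows $1,\ldots,r_\pi(s)$ at age $s\leq s_J$. These weights add up to $\pm\nu$, so that the corresponding exponential local martingales are
\[
Z^\pm_\pi(t)=\prod_{s\leq t}\Big\{1\pm\frac\nu{r_\pi(s)}\Big\}\ \exp\{\mp\nu\Lambda(t\wedge s_J)\},
\]
where the product is over the retained points. By Ville's inequality and the union bound, with probability at least $1-\alpha$, we have $\log Z^\pm_\pi(t)<z_\pi$ for both signs, all $\pi$ and all $t$. For $t\leq s_J$, these two inequalities read $L_\pi(t)<\Lambda(t)<U_\pi(t)$.

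If $\pi$ is available at $(u,t)$, the region under its staircase up to age $t$ lies in $D_u$, where $\Pi_u$ and $\Pi$ coincide. By induction on $j$, the runs on $\Pi_u$ and on $\Pi$ agree up to age $t$, and so do the limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:band}(ii)]
By Theorem~\ref{theo:stack}, the ages of the events are almost surely distinct. The rest of the proof is deterministic, and all constants are absolute. Write $n=n_u$ and $R=R_u(t)$.

\emph{Step 1 (Parameters).} Let
\[
\ell'=\ell+H,\qquad \Theta=\sqrt{\ell'H},\qquad p=\lceil\sqrt{\ell'/H}\,\rceil,\qquad \bar v=\hat v+30\ell'/R^2 .
\]
Then $1\leq H\leq\Theta\leq\ell'\leq\Theta^2$, $pH\leq2\Theta$ and $\ell'/p\leq\Theta$. Let $\nu$ be the largest integer power of $e^{1/(2p)}$ with $\nu^2\leq2\ell'/\bar v$. In particular, $\nu^2\hat v\leq2\ell'$ and $\nu^2\leq R^2/15$. Put
\[
r(k)=\lceil e^{k/p}\rceil,\qquad m(k)=\lceil p\,r(k)^2/\nu^2\rceil,\qquad k^-=\lfloor p\log R\rfloor,\qquad k^+=\lfloor p\log n\rfloor .
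\]
Then $R/e<r(k^-)\leq R$ and $r(k^+)\leq n$.

\emph{Step 2 (The greedy plan).} Start from $s_0=0$ and $k_0=k^+$. Given $s_{j-1}<t$, let $s_j(k)$ be the age of the $m(k)$-th point of $\Pi_u$ in $(s_{j-1},\infty)\times\{1,\ldots,r(k)\}$, or $\infty$ if there is none. Call $k$ \emph{feasible} at step $j$ if $R_u(s_j(k)\wedge t)\geq r(k)$. The value $k^-$ is always feasible. Let $k_j$ be the largest feasible $k\leq k_{j-1}$, and let $s_j=s_j(k_j)$. Stop at the first $J$ with $s_J\geq t$, which exists since $\Pi_u$ is finite. With $g=2p\log\nu-k_1$, this defines a plan $\pi$, because
\begin{equation}\label{eq:small}
\nu^2/r_J^2\leq e^2\nu^2/R^2\leq e^2/15<1/2 .
\end{equation}
The plan is available at $(u,t)$, since $R_u$ is nonincreasing.

\emph{Step 3 (Trimming costs little variance).} Let $V=\sum_{s\leq t}r_\pi(s)^{-2}$, with the sum over the retained points. For $s\leq t$, let $k(s)=\lfloor p\log R_u(s)\rfloor\in[k^-,k^+]$. This is the largest $k$ with $r(k)\leq R_u(s)$, and $r(k(s))\geq e^{-1/p}R_u(s)$. A point of age $s$ retained in step $j$ has $k_j\leq k(s)$, and
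\begin{equation}\label{eq:layers}
\frac1{r(k_j)^2}=\frac1{r(k(s))^2}+\sum_{k=k_j+1}^{k(s)}\Big\{\frac1{r(k-1)^2}-\frac1{r(k)^2}\Big\}.
\end{equation}
Fix $k\in(k^-,k^+]$. We claim that $k$ appears in the sum \eqref{eq:layers} for at most $m(k)-1$ points. Let $j$ be the first step with $k_j<k$; if there is none, $k$ never appears. Since $k\leq k_{j-1}$, the value $k$ is not feasible at step $j$, that is, $R_u(s_j(k)\wedge t)<r(k)$. A point for which $k$ appears is retained in step $j$ or later, so that its age $s$ exceeds $s_{j-1}$ and its row is at most $r(k)$. It also satisfies $R_u(s)\geq r(k)$, whence $s<s_j(k)$. By the definition of $s_j(k)$, there are at most $m(k)-1$ such points.

Now $m(k)-1<p\,r(k)^2/\nu^2$, the ratio $r(k)/r(k-1)$ lies in $[1,3]$, and $x^2-1\leq8\log x$ on $[1,3]$. Summing \eqref{eq:layers} over the retained points gives
\[
V\leq e^{2/p}\hat v+\frac p{\nu^2}\sum_{k=k^-+1}^{k^+}\Big\{\frac{r(k)^2}{r(k-1)^2}-1\Big\}\leq e^{2/p}\hat v+\frac{8p}{\nu^2}\log\frac{r(k^+)}{r(k^-)}\leq e^{2/p}\hat v+\frac{8pH}{\nu^2}.
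\]
Since $e^{2/p}\leq1+C/p$, Step 1 yields
\begin{equation}\label{eq:V}
\nu^2V\leq2\ell'+C\Theta\leq C\ell' .
\end{equation}

\emph{Step 4 (The cost of the plan).} Each step $j<J$ contributes $m_j/r_j^2\geq p/\nu^2$ to $V$. Hence $J\leq1+\nu^2V/p\leq C\Theta$. Moreover, $k_1-k_J\leq k^+-k^-\leq pH\leq2\Theta$.

Let $v_0=\hat v+R^{-2}$, so that $v_0\leq\bar v\leq30\ell'v_0$. By the choice of $\nu$, we have $|\log(\nu^2/n)|\leq|\log(nv_0)|+C\ell'$. Also $0\leq\log n-k_1/p\leq H$. Therefore
\[
|g|=p\,\big|\log(\nu^2/n)+\log n-k_1/p\big|\leq p\{|\log(nv_0)|+C\ell'\},\qquad k_1\leq p\log n .
\]
The function $\varphi$ is increasing, with $\varphi'(x)\leq3/(x+4)$. Thus $\varphi(p(x+y))\leq\varphi(x)+3\log\{p(1+y)\}$ for $x,y\geq0$. Since $p\leq2\Theta$ and $\ell'\leq\Theta^2$, it follows that
\[
\varphi(p)+\varphi(|g|)+\varphi(k_1)\leq\varphi(|\log(nv_0)|)+\varphi(\log n)+C\Theta .
\]
Altogether, $z_\pi\leq\ell+C\Theta$.

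\emph{Step 5 (The width).} We have $-\log(1-x)\leq x(1+x)$ on $[0,1/2]$. By \eqref{eq:small}, \eqref{eq:V} and Step 4,
\[
\nu\{U_\pi(t)-L_\pi(t)\}=2z_\pi-\sum_{s\leq t}\log\Big\{1-\frac{\nu^2}{r_\pi(s)^2}\Big\}\leq4\ell'+C\Theta+C\ell'\frac{\nu^2}{R^2}.
\]
Since $1/\nu\leq(1+C/p)\sqrt{\bar v/(2\ell')}$, $\ell'/p\leq\Theta$ and $\nu\leq R$, we obtain
\[
U_\pi(t)-L_\pi(t)\leq\sqrt{\bar v}\,\big(2\sqrt{2\ell'}+C\sqrt H\big)+C\ell'/R .
\]
The bounds $\sqrt{\bar v}\leq\sqrt{\hat v}+\sqrt{30\ell'}/R$ and $\sqrt{\ell'}\leq\sqrt\ell+\sqrt H$ give \eqref{eq:width}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{theo:opt}]
We have $R_u(s)=\sum_{i\leq n_{u-s}}\1\{Y_i\geq s\}$. By the Glivenko--Cantelli theorem, $R_u/n_u\to\rho$ uniformly on $[0,t]$, almost surely, and $\rho(t)>0$. The number of events with ages in $(s,s']$ observed by date $u$ lies between the numbers of such events among the first $n_{u-s'}$ and the first $n_{u-s}$ subjects. Using finer and finer partitions of $[0,t]$, the strong law of large numbers gives, for each bounded monotone $f$,
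\begin{equation}\label{eq:slln}
\frac1{n_u}\sum_{i:\,N_i(u)=1,\ Y_i\leq t}f(Y_i)\to\int_0^tf\rho\,\dd\Lambda\qquad\text{almost surely.}
\end{equation}
Hence $n_u\hat v\to\sigma^2$, $H=O(1)$ and $\ell/\log\log n_u\to1$. Part (i) follows from \eqref{eq:width}.

For (ii), let $\varepsilon'=\varepsilon/2$, and choose $\delta\in(0,1/2)$ with $(1+\delta)(1-\varepsilon'/2)<1$. For a small $\eta>0$, consider
\[
\Lambda_\theta(\dd s)=\{1+\theta\,\1\{s\leq t\}/\rho(s)\}\,\Lambda(\dd s),\qquad|\theta|\leq\eta,
\]
where $\rho$, and $\sigma^2$ below, are computed under $\Lambda$. Then $\Lambda_\theta(t)=\Lambda(t)+\theta\sigma^2$. We look at the dates $u_k$ at which $n^{(k)}=\lceil\exp(k^{1+\delta})\rceil$ subjects have entered. We put $x_k=\{2\log\log n^{(k)}/(\sigma^2n^{(k)})\}^{1/2}$, and only consider $k\geq k_0$, with $k_0$ so large that $x_k$ is decreasing. Let $\mathcal I_k$ be the interval for $\theta$ which corresponds to $[L'_{u_k},U'_{u_k}]$, and let $\mathcal I^+_k$ be its neighborhood of radius $\varepsilon'x_k/2$.

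\emph{Step 1 (The posterior distribution).} Up to a constant, the log-likelihood at date $u_k$ is
\[
l_k(\theta)=\sum_{i:\,N_i(u_k)=1,\ Y_i\leq t}\log\Big\{1+\frac\theta{\rho(Y_i)}\Big\}-\theta\int_0^t\frac{R_{u_k}}{\rho}\,\dd\Lambda,
\]
and $-l_k''(\theta)$ is the sum of $\{\rho(Y_i)+\theta\}^{-2}$ over the same events. Let $\eta$ be small enough, and let the true value be $\theta_0\in(-\eta,\eta)$. By \eqref{eq:slln} under $\Lambda_{\theta_0}$, almost surely for large $k$,
\[
(1-\delta)\sigma^2n^{(k)}\leq-l_k''\leq(1+\delta)\sigma^2n^{(k)}\qquad\text{on }[-\eta,\eta].
\]
The score $l_k'(\theta_0)$ is a sum of $n^{(k)}$ independent, centered and bounded variables. By Hoeffding's inequality and the Borel--Cantelli lemma, the maximizer $\hat\theta_k$ of $l_k$ satisfies $\hat\theta_k-\theta_0=O\{(\log n^{(k)}/n^{(k)})^{1/2}\}=o(x_{k-1})$. The last equality holds because $n^{(k)}/n^{(k-1)}$ grows faster than any power of $k$. Let $P_k$ be the posterior distribution for the uniform prior on $[-\eta,\eta]$. For large $k$, its density on this interval is at least
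\begin{equation}\label{eq:post}
c\sqrt{n^{(k)}}\exp\{-(1+\delta)\sigma^2n^{(k)}(\theta-\hat\theta_k)^2/2\}.
\end{equation}

\emph{Step 2 (First exits).} The sets $A_k=\big(\bigcap_{k_0\leq j<k}\mathcal I^+_j\big)\setminus\mathcal I^+_k$, $k>k_0$, are disjoint, and $A_k$ is known at date $u_k$. Under the joint law of $\theta$ and the data, $\EE\sum_kP_k(A_k)=\sum_k\PP(\theta\in A_k)\leq1$. By Fubini's theorem, we can fix $\theta_0\in(-\eta,\eta)$ under which $\sum_kP_k(A_k)<\infty$ almost surely.

\emph{Step 3 (Short intervals are impossible).} Consider an outcome for which Step 1 applies, $\theta_0\in\mathcal I_k$ for all $k$, and $\mathcal I_k$ has length at most $2(1-\varepsilon')x_k$ for all large $k$. The intersection in $A_k$ contains the interval $\theta_0\pm\varepsilon'x_{k-1}/2$. For large $k$, it therefore contains $\hat\theta_k\pm2x_k$. On the other hand, $\mathcal I^+_k$ has length at most $2y_k$, with $y_k=(1-\varepsilon'/2)x_k$. So it misses one of the two intervals which form the set $\{y_k<|\theta-\hat\theta_k|<y_k+(n^{(k)})^{-1/2}\}$. This interval lies in $A_k$, and \eqref{eq:post} gives
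\[
P_k(A_k)\geq k^{-(1+\delta)^2(1-\varepsilon'/2)^2+o(1)} .
\]
These bounds are not summable, so that such outcomes form a null set by Step 2. Under $\Lambda'=\Lambda_{\theta_0}$, on the coverage event, we thus have almost surely $U'_{u_k}-L'_{u_k}>2(1-\varepsilon')\sigma^2x_k$ for infinitely many $k$. The right-hand side is $(1-\varepsilon')W_{u_k}$, computed under $\Lambda$. Finally, as $\eta\to0$, the density $\dd\Lambda'/\dd\Lambda$ tends to one uniformly, and the value of $\sigma^2$ under $\Lambda'$ tends to its value under $\Lambda$. Taking $\eta$ small enough concludes.
\end{proof}

\subsection{Continuous covariates}

We use Bernstein's inequality for martingales \citep[see][]{vdG1995}. If $M$ is a local martingale with $M_0=0$, jumps bounded by one and predictable variation at most $V$, then $\PP(\sup M\geq\sqrt{2Vz}+z)\leq e^{-z}$.

\begin{proof}[Proof of Theorem~\ref{theo:cond}]
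Fix $Q$, $B$ and $k$. For $s\in B$, let
\[
\mathbf M_u(s)=\sum_i\psi(X_i)\int_0^u\1\{v-E_i\in B\cap(0,s]\}\,\dd M_i(v),
\]
where the sum is over the first $2^k$ subjects with $X_i\in Q$. For fixed $s$, each coordinate is a martingale in $u$, with jumps in $[0,1]$ and predictable variation at most $A2^kb$. Apply Bernstein's inequality to both signs, to the $q$ coordinates, and to the right ends $s$ of the $2^k$ equal subintervals of $B$. Summing over $Q$, $B$ and $k$, the probability of a failure is at most
\[
\sum_{j,l,k\geq0}2^{jd}\,2^l\,2^k\,2q\,e^{-z}=\frac\alpha8\sum_{j,l,k\geq0}2^{-j-l-k}=\alpha .
\]
As a function of $s$, each coordinate is the difference of two nondecreasing functions. The second one, the compensator, increases by at most $A2^k\cdot b2^{-k}\leq A$ on a subinterval. Hence, with probability at least $1-\alpha$, for all $Q$, $B$, $k$ and $u$,
\begin{equation}\label{eq:supM}
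\sup_{s\in B}|\mathbf M_u(s)|\leq\sqrt q\,\big(\sqrt{2A2^kbz}+z+A\big),
\end{equation}
where $|\cdot|$ is the Euclidean norm. The rest is deterministic. Take $2^k=n_Q$, and let $\mathbf a(s)=f(s)G(s)^{-1}\psi(x)$. Then
\[
\hat T(f)=\int_{B'}\mathbf a(s)^\top\mathbf M_u(\dd s)+\int_{B'}f(s)\sum_iR_{i,u}(s)\,\psi(x)^\top G(s)^{-1}\psi(X_i)\,\lambda(s\mid X_i)\,\dd s .
\]
The matrix $G(s)^{-1}$ is nondecreasing in $s$ for the Loewner order. On $B'$, its operator norm is thus at most $1/\mu$, and its total variation in this norm is at most $\operatorname{tr}G(t')^{-1}\leq q/\mu$. Since $|\psi(x)|\leq\sqrt q$,
\[
|\mathbf a(t')|+\TV(\mathbf a)\leq\sqrt q\,(q+1)\{\|f\|_\infty+\TV(f)\}/\mu .
\]
Integration by parts and \eqref{eq:supM} bound the first integral by the first term of \eqref{eq:cond}.

In the second integral, the weights $R_{i,u}(s)\psi(x)^\top G(s)^{-1}\psi(X_i)$ reproduce the value at $x$ of any polynomial of degree less than $\gamma$. Their squares add up to $\psi(x)^\top G(s)^{-1}\psi(x)\leq q/\mu$, and at most $n_Q$ of them are nonzero. So their absolute values add up to at most $\sqrt{qn_Q/\mu}$. By Assumption~\ref{ass:smooth}, the sum over $i$ differs from $\lambda(s\mid x)$ by at most $Ah^\gamma(1+\sqrt{qn_Q/\mu})$, which gives the second term of \eqref{eq:cond}.
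\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
For $t'\leq t_2$, we have $G(t')\geq G(t_2)$. The latter is the sum of the first $n_{u-t_2}$ terms of a sequence of independent, identically distributed matrices, whose mean has smallest eigenvalue at least $ch^d$. Apply Bernstein's inequality to the entries of the partial sums and to the counts in $Q$, and use the Borel--Cantelli lemma. Almost surely, for large $u$, we get $\mu\geq cnh^d$ and $n_Q\leq Cnh^d$ for all the cubes with $nh^d\geq\log^2n$. For the reproducing polynomial, rescaling gives $\|f\|_1\leq C$ and $\|f\|_\infty+\TV(f)\leq C/b$. If also $nh^db\geq\log^2n$, then $z=O(\log n)$, and the half-widths are of the orders
\[
\sqrt{\log n/(nh^db)}+h^\gamma+b^\gamma\quad\text{for }\lambda,\qquad\sqrt{\log n/(nh^d)}+h^\gamma\quad\text{for }\Lambda .
\]
Take $h=b$ of order $(\log n/n)^{1/(2\gamma+d+1)}$ in the first case, so that $t'\leq t_2$ for large $u$. Take $h$ of order $(\log n/n)^{1/(2\gamma+d)}$ in the second case.
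\end{proof}

\section{Proofs for Section~\ref{sec:cox}}\label{app:cox}

\begin{proof}[Proof of Theorem~\ref{theo:cox}]
(i) Under $\beta=\beta_0$, apply Lemma~\ref{lem:exp} with $f_i(s)=b_iw_i(s)/a_i-1$. The resulting local martingale is
\[
Z_u=\cE_u\exp\Big[\int\sum_iR_{i,u}(s)\{a_i-b_iw_i(s)\}\,\Lambda(\dd s)\Big],
\]
and $Z_u\geq\cE_u$ by \eqref{eq:balance}. A nonnegative local martingale is a supermartingale, so that optional stopping and Ville's inequality give the two claims.

(ii) Let $x_i(s)=w_i(s)/w^*(s)$ and $e_i(s)=w_i(s)-w^*(s)$. Under $\PP_1$, the process $M(u)=\sum_i\int_0^u\log x_i(v-E_i)\,\dd M_i(v)$ is a martingale. Subtracting \eqref{eq:oracle} from the logarithm of \eqref{eq:eprocess} gives the identity
\begin{equation}\label{eq:decomp}
\log\cE_u-\log\cL_u=M(u)-\int\sum_iR_{i,u}\,\frac{a_i-b_iw_i}{w^*}\,\dd\Lambda-\int\sum_iR_{i,u}\,b_i\,(x_i-1-\log x_i)\,\dd\Lambda .
\end{equation}
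By \eqref{eq:balance}, the first integral lies in $[0,\omega\Lambda(\tau)/\kappa]$. Both $w_i$ and $w^*$ lie in $[w_-,w_+]$, so that
\[
|\log x_i|\leq|e_i|/w_-,\qquad0\leq x_i-1-\log x_i\leq e_i^2/(2w_-^2).
\]
Let $\Xi=w_-^{-2}\int_0^\tau\sum_{i\leq n}\1\{Y_i\geq s\}\,b_i\,e_i(s)^2\,\Lambda(\dd s)$. The sum runs over the first $n$ triples of the sequence, whether or not they are enrolled, so that $\Xi$ does not depend on the entry dates. For all $u$, the second integral in \eqref{eq:decomp} lies in $[0,\Xi/2]$, and the predictable variation of $M$ is at most $\Xi$. By Doob's inequality, $\EE_1\sup_u|M(u)|\leq2\sqrt{\EE_1\Xi}$. It remains to show that $\EE_1\Xi\leq\Gamma$.

Fix $s$, and write $y_i=\1\{Y_i\geq s\}$ and $\xi_i=y_i(a_i-b_iw^*)$. By the definition of $w^*$, the variable $\xi_i$ is centered. It is independent of $e_i$, which only depends on the subjects $j<i$. By \eqref{eq:recursion},
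\[
e_{i+1}-e_i=\kappa(\xi_i-y_ib_ie_i),\qquad|e_{i+1}-e_i|=\kappa y_ib_i\,|a_i/b_i-w_i|\leq\kappa y_ib_i\,\omega w_- .
\]
Hence $e_{i+1}^2-e_i^2\leq2\kappa e_i\xi_i-2\kappa y_ib_ie_i^2+\kappa^2\bar b\,y_ib_i\,\omega^2w_-^2$. We sum over $i\leq n$, take expectations and use $e_1^2\leq\omega^2w_-^2$:
\[
\frac1{w_-^2}\,\EE_1\sum_{i\leq n}y_ib_ie_i^2\leq\frac{\omega^2}2\Big\{\frac1\kappa+\kappa\bar bn\,\EE_1[y_1b_1]\Big\}.
\]
Integrating with respect to $\Lambda$ over $[0,\tau]$ gives $\EE_1\Xi\leq\Gamma$, since $\int\EE_1[y_1b_1]\,\dd\Lambda=\PP_1(I_1=1)\leq1$.

(iii) The distribution $\PP_*$ belongs to the null hypothesis. It is equivalent to $\PP_1$, because the number of subjects and $\Lambda(\tau)$ are finite and the hazard ratios are bounded away from zero and infinity. Therefore $\EE_1[\cE'_\varsigma/\cL_\varsigma]=\EE_*[\cE'_\varsigma]\leq1$. By Jensen's inequality, $\EE_1[\log\cE'_\varsigma]\leq\EE_1[\log\cL_\varsigma]$, and (ii) concludes.
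\end{proof}

\end{document}
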